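\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Free boundary minimal surfaces in prisms]{The topology of free boundary minimal surfaces in rectangular prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 53A10, 58E12, 30F60.}

\begin{abstract}
We determine the topological types of the embedded free boundary minimal surfaces in a rectangular prism that avoid the edges and are invariant under the three reflections of the prism. The answer does not depend on the side lengths: genus $g$ with $b$ boundary components occurs if and only if $b$ is even, $b\geq 6$, and $(g,b)$ is neither $(1,6)$ nor $(2,6)$. The first case $(0,6)$ is that of the Schwarz $P$-surface and its generalization by Choe, Fraser and Schoen. By giving up one of the reflections we also show that every compact connected orientable surface with at least $8$ boundary components embeds in every rectangular prism as a free boundary minimal surface avoiding the edges, with area less than that of the boundary of the prism. In genus $0$ such an embedding exists exactly when $b\geq 6$.
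\end{abstract}

\maketitle

\section{Introduction}
A guiding problem in the theory of free boundary minimal surfaces is to decide which topological types a given domain admits. For the ball in $\mathbb R^3$ this was asked by Fraser and Li \cite{FL}, and it is now known that all orientable types occur (see \cite{FS}, \cite{CaFS}, \cite{KKMS}). In this paper we take up the problem for a rectangular prism
\[ P=[-a_1,a_1]\times[-a_2,a_2]\times[-a_3,a_3] \]
with arbitrary side lengths. By a \emph{free boundary minimal surface in $P$} we always mean a compact connected minimal surface $\Sigma\subset P$ whose boundary $\p\Sigma=\Sigma\cap\p P$ is disjoint from the edges of $P$, and which meets the faces orthogonally. We say that $\Sigma$ has \emph{type} $(g,b)$ if it has genus $g$ and $b$ boundary components. We call it \emph{symmetric} if it is invariant under the reflections in the three coordinate planes.

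The Schwarz $P$-surface is a symmetric embedded example of type $(0,6)$ in the cube. Choe, Fraser and Schoen \cite{CFS} proved that every prism contains such a surface. They found it as a saddle point of an energy function on a three dimensional moduli space. Their theorem is the starting point for this work.

We prove two main results. The first, Theorem \ref{theorem:symmetric}, is a complete solution of the problem in the symmetric case. \emph{A prism contains a symmetric embedded free boundary minimal surface of type $(g,b)$ if and only if $b$ is even, $b\geq 6$, and $(g,b)\neq(1,6),(2,6)$.} In particular, with one boundary component on each face the possible genera are $0,3,4,5,\ldots$. Genus $1$ is excluded for a topological reason, and genus $2$ by an inequality between periods.

The second result, Theorem \ref{theorem:general}, removes the parity restriction. \emph{Every prism contains an embedded free boundary minimal surface of type $(g,b)$ for all $g\geq 0$ and $b\geq 8$, and of type $(0,b)$ for all $b\geq 6$.} There are none with $b\leq 5$. Without a symmetry assumption we do not decide the types $(1,6)$, $(2,6)$, and $(g,7)$ with $g\geq1$.

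To construct the surfaces we prescribe the faces on which the sides of a fundamental piece should lie. Each conformal structure on the piece then determines a harmonic map, and we look for critical points of its energy $E$ on the moduli space. The dimension of this space grows with $g$ and $b$, and $E$ is unbounded. We show that a min-max with at most two parameters is nevertheless enough. The main point is a compactness theorem which says that, where the energy is bounded, one can always move away from the boundary of the moduli space while increasing $E$. It applies even when several necks collide and disappear without any loss of area. Embeddedness is proved afterwards. For the surfaces of positive genus with $b=6$ we do this by sliding the fundamental piece across itself.

We now comment on earlier work. The use of the energy as a function of the conformal structure goes back to Douglas and Courant (see \cite{C}). We take from \cite{CFS} its form for prisms, the slit model given by one coordinate function, and the idea of finding a saddle point by showing that $E$ increases away from the boundary of the moduli space. A strict gain on opening a neck is also central to \cite{KKMS}, where the functional is bounded and is maximized. For recent min-max constructions of disks and annuli in strictly convex domains see \cite{SSWZ} and \cite{KS}. As observed in \cite{CFS}, it is hard to keep surfaces produced by min-max for area away from the edges of a prism. Our surfaces extend by reflection to embedded triply periodic minimal surfaces. Such surfaces were constructed in genus three by Meeks \cite{Me}, and in arbitrary genus, close to a foliation by planes, by Traizet \cite{T}. Many families with reflection symmetries have been found from conjugate Plateau problems and Weierstrass data, for example in \cite{K}, \cite{KP}, \cite{R}, \cite{FW}, and the simplest of our surfaces may well meet these families for particular prisms. In that approach the period problem grows with the genus (see the discussion in \cite{FW}), and the shape of the prism is an outcome of the construction. Weber and Wolf \cite{WW} solved period problems of arbitrary dimension for complete surfaces of finite total curvature by means of a different function on Teichm\"uller space. Finally, counting critical points of coordinate functions to prove that a surface is a graph is an idea of Rad\'o, and our sliding argument is in the tradition of Alexandrov's use of the maximum principle.

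\section{Preliminaries: mixed Dirichlet-Neumann problem} \label{section:preliminaries}

Let $Q=[0,c_1]\times[0,c_2]\times[0,c_3]$. We denote the faces $\{x_1=0\}$, $\{x_2=0\}$, $\{x_3=0\}$ by the letters $x,y,z$, and the opposite faces by $X,Y,Z$. The two faces orthogonal to the $x_i$-axis are said to have \emph{direction} $i$.

\begin{definition}
A \emph{pattern} is an oriented closed disk or annulus $S$ with the following data. One boundary circle, the \emph{outer circle}, is divided by $n$ \emph{corners} into closed arcs called \emph{sides}. The inner circle of an annulus counts as one more side. Each side is labelled by a face of $Q$, adjacent sides have different directions, and all six labels occur. The cyclic sequence of labels on the outer circle is the \emph{word} of the pattern.
\end{definition}

Let $\M$ be the moduli space of conformal structures on $S$ with its numbered corners. It is a smooth manifold. For $p\in\M$ let $u=(u_1,u_2,u_3)$ minimize the Dirichlet integral among $W^{1,2}$ maps $S\to\mathbb R^3$ that send each side into the plane of its label, and set
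\[ E(p)=\int_S\|\nabla u\|^2\,da. \]
Thus $u_i$ is harmonic, equals $0$ or $c_i$ on the sides of direction $i$, and satisfies the Neumann condition on the other sides.

Near a boundary point we use a \emph{half-plane coordinate} $\zeta$, that is, a conformal coordinate with values in $\{\im\zeta\geq0\}$ which is real on $\p S$. Near a corner, smoothness of maps refers to the coordinate $\sqrt\zeta$, which takes values in a quadrant. In these coordinates $u$ extends to a harmonic map on a full disk by reflection in the one or two faces involved. The maximum principle and the Hopf boundary point lemma give the following.
\begin{itemize}
\item[(H1)] We have $u(S)\subset Q$, and $u(q)$ lies in a face if and only if $q$ lies on a side with that label.
\item[(H2)] We have $du_i\neq0$ on the sides of direction $i$, and $u_i$ has no local extremum away from these sides.
\end{itemize}

The function $E$ is smooth, since locally it is the minimum of a smooth family of coercive quadratic functionals on a fixed affine space. Under a variation $\dot g$ of the metric we have
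\[ \dot E=-\int_S\Big\langle\sum_i du_i\otimes du_i-\tfrac12\|\nabla u\|^2g,\ \dot g\Big\rangle\,da. \]
Thus $dE$ is represented by the Hopf differential $\sum_i(\p u_i)^2$, and $u$ is weakly conformal if $p$ is a critical point of $E$.

We will need the zeros of the holomorphic forms $\p u_i$. Orders of zeros and poles on $\p S$ are always measured in half-plane coordinates, including at corners. By (H2) the form $\p u_i$ has order $-1/2$ at the ends of the sides of direction $i$. Suppose that these sides all lie on the outer circle, and that those with the same label are consecutive among them. We call the open arcs between them \emph{gaps}. Exactly two gaps join different labels, and we call these the \emph{transition gaps} of $u_i$.

\begin{lemma} \label{lemma:zeros}
Under this assumption $\p u_i$ has one simple zero in each gap that joins equal labels, two simple zeros on the inner circle if there is one, and no other zeros. In particular $u_i$ has no interior critical point and is strictly monotone along each transition gap.
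\end{lemma}
\begin{proof}
Let $k$ be the number of sides of direction $i$. Then $(\p u_i)^2$ extends to a meromorphic quadratic differential on the double of $S$ with $2k$ simple poles. It has $2k-4$ zeros if $S$ is a disk and $2k$ zeros if $S$ is an annulus. The tangential derivative of $u_i$ vanishes at least once in each of the $k-2$ gaps joining equal labels, and at least twice on the inner circle. By the Neumann condition these points are zeros of $(\p u_i)^2$ of order at least two. They account for all of the zeros.
\end{proof}

\section{The five families and the slit model} \label{section:model}

Let $\alpha_l$ be the alternating word of length $l$ in the letters $y,z$ that ends with $z$. Let $\beta_l$ be the alternating word of length $l$ in the letters $y,Z$ that begins with $y$. We use the following patterns, where $m\geq1$.
\[
\begin{array}{c|l|l|l|l}
 &\text{word}&\text{range of }g&n&\text{type}\\ \hline
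\mathrm{I}& x\,Yz\,X\,\beta_{m+1}& &m+5&(0,2m+4)\\
\mathrm{II}& x\,\alpha_{g+1}\,X\,\beta_{m+1}\,x\,Y& g\geq1&g+m+6&(g,2m+6)\\
\mathrm{III}& x\,\alpha_{g-1}\,X\,yZ\,x\,Yz& g\geq3&g+6&(g,6)\\
\mathrm{IV}& x\,\alpha_{2g+2}\,X\,\beta_{2m+1}& g\geq0&2g+2m+5&(g,2m+7)\\
\mathrm{V}& x\,yzYz\,X\,yZy& &9&(0,7)
\end{array}
\]
In family IV the surface $S$ is an annulus whose inner circle is labelled $Y$. In the other families it is a disk. Family I with $m=1$ is an octant of the surface considered in \cite{CFS}.

We explain the last column. In families I, II, III we take $c_i=a_i$ and call $x,y,z$ the \emph{mirrors}. Reflection in them produces $N=8$ copies of $Q$ which fill $P$. In families IV, V we take $(c_1,c_2,c_3)=(2a_1,a_2,a_3)$ and the mirrors are $y,z$. Then $N=4$ copies of $Q$ fill a translate of $P$. Gluing $N$ copies of $S$ along the mirror sides in the same way gives a connected orientable surface $\Sigma$ with
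\begin{equation} \label{equation:euler}
\chi(\Sigma)=N\big(\chi(S)-n/4\big).
\end{equation}
In each pattern a side that is not a mirror side is adjacent only to mirror sides. It contributes $N/4$ components to $\p\Sigma$ if its two neighbors have different labels, and $N/2$ if they have the same label. An inner circle contributes $N$. Together with (\ref{equation:euler}) this gives the listed types.

Lemma \ref{lemma:zeros} applies to $u_1$ and $u_3$ in all five families. Let $s=u_1$, and let $t$ be its harmonic conjugate, which is single valued by the Neumann condition on the inner circle. The function $t$ is constant on each gap of $u_1$ and on the inner circle, and is strictly monotone on the sides of direction $1$. By Lemma \ref{lemma:zeros} and the argument principle, after adding a constant to $t$ the function $s+\sqrt{-1}\,t$ identifies $S$ conformally with a rectangle $[0,c_1]\times[0,T]$ having at most one horizontal slit. The two edges of the slit are regarded as distinct. We call this the \emph{slit model}.

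The left side of the rectangle is labelled $x$ and the right side $X$. The bottom carries the letters between the first $x$ and $X$, from left to right. The top carries the word in $y,Z$ which follows $X$, from right to left. In families I and V there is no slit, and we put $T_1=T$. In the other families the slit has a height $T_1\in(0,T)$, and we put $T_2=T-T_1$. In family IV the slit is interior and is labelled $Y$. In families II and III it starts on the left side. It is labelled $Y$ in family II. In family III, going out along the upper edge and back along the lower edge we read $Y$ and then $z$, and the corner between them may lie on either edge or at the tip.

The numbers $T_j$ are fluxes of $u_1$ and are continuous functions on $\M$. Conversely, any slit rectangle labelled in this way defines a point of $\M$ for which $u_1=s$.

\section{The energy near the boundary of the moduli space} \label{section:compactness}

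Fix one of the patterns of section \ref{section:model}. The double of $S$, with the corners as marked points, is a curve of genus $0$ or $1$. We use the following standard description of the Deligne-Mumford compactification by plumbing coordinates (see \cite[Chapter XI]{ACG} and \cite{HK}, and \cite{L} for bordered surfaces).

A divergent sequence in $\M$ has a subsequence converging to a connected stable nodal surface $S_\infty$. Since all corners lie on the outer circle, $S_\infty$ is obtained from $S$ by pinching disjoint arcs with ends on $\p S$ to boundary nodes, and possibly collapsing the inner circle to an interior point. We call the corners and nodes \emph{special points}. By stability, a disk component not containing a collapsed circle has at least three special points.

Surfaces near $S_\infty$ are described by moduli $\sigma$ of the components together with one large parameter $L$ for each node or collapsed circle. At a boundary node we take half-plane coordinates $\zeta,\zeta'$ on the two branches, defined on unit half disks without other special points, and glue by $\zeta\zeta'=-e^{-2L}$. This creates a \emph{neck} $[-L,L]\times[0,\pi]$ with flat coordinates $(\rho,\theta)$. A collapsed circle is replaced by a neck $[0,L]\times\mathbb S^1$ with the inner circle at $\rho=0$. Variations of $\sigma$ are realized by variations of the metric supported away from the necks and corners. On disk components we choose $\zeta,\zeta'$ to be restrictions of conformal maps onto the half-plane.

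The nodal curves form a divisor in the compactification, given locally by the vanishing of the product of the gluing parameters. Let $\Phi$ be the pullback to $\M$ of minus the logarithm of the norm of a defining section of this divisor, in any smooth Hermitian metric. Then $\Phi$ is smooth and has compact sublevel sets. Near $S_\infty$ we have
\begin{equation} \label{equation:Phi}
\Phi=2\sum_jL_j+\big(\text{a smooth function of $\sigma$ and the $e^{-2L_j}$}\big).
\end{equation}

Our goal is to rule out a sequence $p_k\to S_\infty$ with
\begin{equation} \label{equation:sequence}
E(p_k)\leq C,\qquad dE=\lambda_k\,d\Phi\ \text{ at }p_k,\qquad\lambda_k\geq0.
\end{equation}
For the rest of this section suppose that such a sequence is given, and let $u^k$ be the corresponding maps. We pass to subsequences without comment.

For a harmonic map $v$ on a neck which satisfies our boundary conditions, the quantity
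\[ \Pi(v)=\int_{\{\rho=\mathrm{const}\}}\big(\|v_\rho\|^2-\|v_\theta\|^2\big)\,d\theta \]
does not depend on $\rho$. The first variation formula gives $\p E/\p L=-2\Pi(u)$ for a strip and $\p E/\p L=-\Pi(u)$ for a half cylinder. Since $\p\Phi/\p L\to2$, it follows from (\ref{equation:sequence}) that on every neck, for large $k$,
\begin{equation} \label{equation:sign}
\Pi(u^k)\leq-\lambda_k/2\leq0.
\end{equation}
The two long edges of a strip do not carry opposite labels, since otherwise $E(p_k)\geq2c_i^2L/\pi\to\infty$. Thus the next lemma applies to $u^k$ on each strip. It also applies on a half cylinder after reflection across the inner circle.

\begin{lemma} \label{lemma:neck}
Let $v$ be a harmonic map with $\|v\|\leq K$ on $[-L,L]\times\mathbb S^1$ or on $[-L,L]\times[0,\pi]$, where $L\geq1$. In the second case assume that each component of $v$ satisfies on each long edge either the Neumann condition or a constant Dirichlet condition, with the same constant if both edges are Dirichlet. Then $\Pi(v)\geq-Ce^{-L}$, where $C=C(K)$. If $\Pi(v)\leq0$, then for $R\geq1$ the oscillation of $v$ on $\{|\rho|\leq L-R\}$ is at most $C(Le^{-L/2}+e^{-R/2})$.
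\end{lemma}
\begin{proof}
By separation of variables $v=\ell_0+\ell_1\rho+w$, where $\ell_0,\ell_1$ are constant vectors and $w$ contains only modes of frequency at least $1/2$. Hence $\|w\|+\|\nabla w\|\leq Ce^{(|\rho|-L)/2}$ for $|\rho|\leq L-1$. A component of $\ell_1$ can be nonzero only if that component of $v$ has no Dirichlet edge, and then the same component of $w$ has mean zero on each cross section. Evaluating at $\rho=0$ gives $\Pi(v)\geq\pi\|\ell_1\|^2-Ce^{-L}$. Both statements follow.
\end{proof}

The maps $u^k$ take values in $Q$. They therefore converge smoothly away from the nodes and the collapsed circle to a harmonic map $u$ on $S_\infty$ with the same boundary conditions. By reflection and removal of singularities $u$ extends smoothly to each component. Here a node counts as an ordinary boundary point of the component if the two labels next to it agree, and as a corner if they differ. By the maximum principle, $u_i$ is nonconstant on a component exactly when both labels of direction $i$ occur on its boundary.

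\begin{lemma} \label{lemma:limit}
The map $u$ is continuous on $S_\infty$ and weakly conformal on each component. Each $u_i$ is nonconstant on some component, and the inner circle does not collapse.
\end{lemma}
\begin{proof}
By (\ref{equation:sign}) and Lemma \ref{lemma:neck} the values of $u$ on the two branches of a node agree, and a collapsed circle is mapped into the face $Y$. Thus $u(S_\infty)$ is connected and meets all six faces, so each $u_i$ is nonconstant on some component. In family IV the inner circle is the only side labelled $Y$, so it cannot collapse.

The same two statements show that $\lambda_k\to0$. By (\ref{equation:Phi}) we then have $\p E/\p\sigma\to0$ at $p_k$. The Hopf differential of $u$ on a component is real on the boundary and has at most simple poles at the special points. It is therefore a cotangent vector to the moduli space of that component. Passing to the limit in the first variation formula, we see that it annihilates every tangent vector, and so it is zero.
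\end{proof}

\begin{lemma} \label{lemma:main-component}
There is exactly one component $S_0$ on which $u$ is nonconstant, and all six labels occur on it. The rest of $S_\infty$ consists of trees of disks, each attached to $S_0$ at a single node.
\end{lemma}
\begin{proof}
By conformality, at least two of the $u_i$ are nonconstant on any component on which $u$ is nonconstant.

In families I, II, IV, V the sides of directions $1$ and $3$ form four blocks on the outer circle, labelled $x,z,X,Z$ in this order. Since $S$ is planar, every path from a side $x$ to a side $X$ meets every path from a side $z$ to a side $Z$. Hence a component on which $u_1$ is nonconstant coincides with every component on which $u_3$ is nonconstant. Components of both kinds exist, and uniqueness follows.

In family III suppose that a pinched arc separates two nonconstant components. It splits the cyclic word into two subwords, where we include the sides containing its ends in both. Each subword contains pairs of opposite labels in at least two directions. By Lemma \ref{lemma:limit}, each direction has such a pair in at least one of the subwords. Suppose first that both ends lie in the part $XyZxY$ of the word. One subword is then contained in this part. It has no $z$, so it must be the whole part. The other subword then has no $Z$, and direction $3$ has a pair in neither. So one end lies outside $XyZxY$. Each subword needs two of the three capital letters, so the other end lies on $Z$. The subword ending in $XyZ$ needs a letter $x$, and therefore contains $x\,\alpha_{g-1}$. The other subword is then contained in $ZxYzx$ and has a pair in only one direction. This contradiction proves uniqueness.

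All three $u_i$ are now nonconstant on $S_0$, so $S_0$ is itself a pattern. The last assertion is clear unless we are in family IV and an arc joining the two boundary circles is pinched. In that case $S_0$ is a disk with one side labelled $Y$. The two ends of this side are the same node, or are joined by the rest of the inner circle through components on which $u$ is constant. So $u$ has the same value at both ends. On the other hand, the sides of directions $1$ and $3$ of $S_0$ still form four blocks. The side $Y$ can lie inside at most one block, so it lies in a transition gap of $u_1$ or of $u_3$. This contradicts Lemma \ref{lemma:zeros} applied to $S_0$.
\end{proof}

The trees carry no energy in the limit, and we have to rescale in order to see them. We can now prove the main result of this section.

\begin{theorem} \label{theorem:compactness}
For every $C$, the set of $p\in\M$ such that $E(p)\leq C$ and $dE=\lambda\,d\Phi$ at $p$ for some $\lambda\geq0$ is relatively compact in $\M$.
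\end{theorem}
\begin{proof}
Otherwise there is a sequence as in (\ref{equation:sequence}). By the two preceding lemmas some tree is attached to $S_0$ at a node $q$. Since $u$ is constant on the tree, $u(q)$ lies in every face that labels a side of the tree. By (H1) for $S_0$, only the labels next to $q$ can occur. The tree contains a corner, so these two labels are different, and they alternate along the tree. After permuting and reversing the coordinates of $\mathbb R^3$ we may assume that the label is $y$ to the left of $q$ and $z$ to the right.

Let $\zeta$ be the plumbing coordinate of $S_0$ at $q$, and put $\epsilon=e^{-2L}$ for this node. Let $S_1$ be the component of the tree that contains $q$. We identify $S_1$ with the upper half-plane by $\eta=-1/\zeta'$, so that $q=\infty$ and the gluing is $\zeta=\epsilon\eta$. By our choice of coordinates on disks, $\zeta$ extends over the whole plumbed tree. It identifies the tree together with this neck with the unit half disk, and the corners lie in $(-\epsilon,\epsilon)$.

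On $|\zeta|=1/2$ the maps $u^k$ converge smoothly to $u$, which satisfies (H1) and (H2). So there is a constant $C$ such that on this half circle, for large $k$,
\begin{align*}
C^{-1}\re\sqrt{\zeta-\epsilon}&\leq u_2^k\leq C\re\sqrt{\zeta+\epsilon},\\
C^{-1}\im\sqrt{\zeta+\epsilon}&\leq u_3^k\leq C\im\sqrt{\zeta-\epsilon}.
\end{align*}
At each point of the diameter each of the four differences either has the right sign or satisfies the Neumann condition. Hence the inequalities hold for $|\zeta|\leq1/2$. The function $u_1^k$ satisfies the Neumann condition on the whole diameter, so its gradient is bounded for $|\zeta|\leq 1/2$. It follows that the maps
\[ v^k(\eta)=\epsilon^{-1/2}\big(u^k(\epsilon\eta)-(u_1^k(0),0,0)\big) \]
are uniformly bounded on bounded sets. They converge away from the nodes to a harmonic map $v$ on the tree with $v_1=0$. On $S_1$ the functions $v_2,v_3$ are positive in the interior and are $O(|\eta|^{1/2})$ at infinity.

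The inequality $\Pi\leq0$ is preserved by scaling. So Lemma \ref{lemma:neck} shows that $v$ is continuous across the nodes of the tree other than $q$. On each component other than $S_1$ the map $v$ is bounded with homogeneous boundary conditions, and hence is constant. Each branch attached to $S_1$ carries both labels, so $v_2=v_3=0$ at every finite node of $S_1$. The label must change at such a node, since otherwise one of $v_2,v_3$ would have a zero inside a Neumann arc. Thus the label changes at every finite special point of $S_1$. Their number is therefore odd, and by stability we may write them as $t_1<\cdots<t_{2l+1}$ with $l\geq1$.

For $i=2,3$ the function $f_i=(2\,\p v_i/\p\eta)^2$ extends by reflection to a nonzero rational function. It has at most simple poles at the $t_j$ and is $O(1/\eta)$ at infinity. By Rolle's theorem each interval $(t_j,t_{j+1})$ contains a point $\xi_j$ which is a critical point of $v_2$ for $j$ odd and of $v_3$ for $j$ even. It follows that
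\[
f_2=A\,\frac{\prod_{j=1}^l(\eta-\xi_{2j-1})^2}{\prod_{j=1}^{2l+1}(\eta-t_j)},\qquad
f_3=-B\,\frac{\prod_{j=1}^l(\eta-\xi_{2j})^2}{\prod_{j=1}^{2l+1}(\eta-t_j)}.
\]
The boundary conditions on $(t_{2l+1},\infty)$ show that $A,B>0$.

The function $f^k=\sum_i(2\,\p u_i^k/\p\zeta)^2$ extends holomorphically to $\epsilon<|\zeta|<1$, and $\epsilon f^k(\epsilon\eta)\to f_2+f_3$ on $|\eta|=2$. By Cauchy's theorem and the conformality of $u$ on $S_0$,
\[ \oint_{|\eta|=2}(f_2+f_3)\,d\eta=\lim_{k\to\infty}\oint_{|\zeta|=1/2}f^k\,d\zeta=0. \]
Hence $A=B$, and at infinity
\[ f_2+f_3=2A\sum_{j=1}^l(\xi_{2j}-\xi_{2j-1})\,\eta^{-2}+O(\eta^{-3}). \]
Computing $\Pi$ for the neck at $q$ on the half circle $\eta=2e^{\sqrt{-1}\theta}$, we find
\[
\lim_{k\to\infty}\frac{\Pi(u^k)}{\epsilon}=\re\int_0^\pi\eta^2(f_2+f_3)\,d\theta
=2\pi A\sum_{j=1}^l(\xi_{2j}-\xi_{2j-1})>0.
\]
This contradicts (\ref{equation:sign}).
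\end{proof}

\section{Saddle points and minimal surfaces in prisms} \label{section:existence}

We first turn Theorem \ref{theorem:compactness} into a criterion for the existence of a critical point.

\begin{proposition} \label{proposition:linking}
Suppose that $F:\M\to\mathbb R^r$ and $\gamma:[-1,1]^r\to\M$ are continuous, and that for some constant $C_0$
\begin{itemize}
\item $E\leq C_0$ on $F^{-1}(0)$,
\item $E\circ\gamma>C_0$ and $\pm F_j\circ\gamma>0$ on the face $\{\tau_j=\pm1\}$, for each $j$.
\end{itemize}
Then $E$ has a critical point with $E\leq C_0$.
\end{proposition}
\begin{proof}
Suppose not. Choose a regular value $R$ of $\Phi$ so large that $\{\Phi<R\}$ contains the image of $\gamma$ and the set of Theorem \ref{theorem:compactness} for $C=C_0$. Let $\mathcal N=\{\Phi\leq R\}$ and $\mathcal K=\mathcal N\cap\{E\leq C_0\}$. At each point of $\mathcal K$ there is a vector $V$ with $dE(V)>0$. At points of $\mathcal K\cap\p\mathcal N$ we can also require $d\Phi(V)<0$, because there $dE$ is not a nonnegative multiple of $d\Phi$. A partition of unity gives a smooth vector field whose forward flow $\Psi_\nu$ preserves $\mathcal N$, does not decrease $E$, and increases $E$ at a definite rate on the compact set $\mathcal K$.

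For large $\nu$ we then have $E>C_0$ on $\Psi_\nu(\mathcal N)$, so $F\circ\Psi_\nu\circ\gamma$ has no zero. On the boundary of the cube this map has no zero for any $\nu\geq0$. For $\nu=0$ it has degree one with respect to the origin, by the sign conditions. This contradicts the homotopy invariance of the degree.
\end{proof}

\begin{theorem} \label{theorem:existence}
For each of the patterns I--V and all $c_1,c_2,c_3>0$ there is a point of $\M$ for which $u$ is a conformal minimal immersion. In families I--IV it can be chosen with area at most $c_1\big(c_2+\sqrt{c_2^2+c_3^2}\big)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lemma:zeros} and (H2) the differential of $u$ vanishes nowhere. It is therefore enough to find a critical point of $E$, and the area is then $E/2$.

We begin with families II, III, IV. Let $d_1=c_2$ and $d_2=\sqrt{c_2^2+c_3^2}$, and set $F=(T_1-d_1,T_2-d_2)$. Let $w(t)$ be the unit speed polygonal path from $(0,0)$ to $(c_2,0)$ to $(0,c_3)$. If $F=0$, then in the slit model the map $(s,t)\mapsto(s,w(t))$ sends the bottom into $y\cap z$, the slit into $Y\cap z$, and the top into $y\cap Z$. It is therefore a competitor for $u$, whatever the positions of the corners. Hence $E\leq C_0=2c_1(d_1+d_2)$ on $F^{-1}(0)$.

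In these families the letter $y$ occurs on both the top and the bottom. (In family III this is where we need $g\geq3$.) We can thus fix the $s$-coordinates of the corners and tips so that, over some interval $I$, the top and bottom are labelled $y$ and both edges of the slit are labelled $Y$. We now let only $T_1$ and $T_2$ vary. Integrating $(\p_tu_2)^2$ along the vertical segments over $I$, and using $u_1=s$, we get
\[ E\geq\sum_j\Big(c_1T_j+\frac{c_2^2\,|I|}{T_j}\Big). \]
For small $\delta$ the family with $\delta\leq T_1,T_2\leq1/\delta$ gives a map $\gamma$ as in Proposition \ref{proposition:linking}.

Family I is treated in the same way with $r=1$ and $F=T_1-d_2$. We use only the second segment of $w$, and we choose $I$ so that over $I$ the bottom is labelled $Y$ and the top $y$.

In family V we name the sides $x\,y_3\,z_2\,Y\,z_1\,X\,y_1\,Z\,y_2$. For disjoint arcs $e,e'$ of $\p S$ let $\kappa(e,e')$ be the least Dirichlet integral of a function equal to $1$ on $e$ and $0$ on $e'$. Passing to the harmonic conjugate shows that the pair of complementary arcs has capacity $1/\kappa(e,e')$. By monotonicity, the product of the capacities of two interlacing pairs of sides is at most $1$. We set
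\begin{align*}
F_1&=\kappa(Y,y_1)-\kappa(Z,z_1),\\
F_2&=\kappa(Y,y_2)+\kappa(Y,y_3)+\kappa(X,x)-\kappa(Z,z_2).
\end{align*}
In each line the last pair interlaces each of the others. So on $F^{-1}(0)$ all six capacities are at most $\sqrt3$. These six pairs are all the pairs of sides with opposite labels. Using $c_i$ times the minimum of the capacity potentials of direction $i$ as a competitor for $u_i$, we see that $E$ is bounded on $F^{-1}(0)$.

To define $\gamma$ we take $S$ to be the unit disk and fix the arcs $Y$ and $Z$. As $\tau_j$ goes from $-1$ to $1$ we slide the corners inside the complementary arc containing $y_j$ from a $\delta$-neighborhood of $Z$ to a $\delta$-neighborhood of $Y$. As $\delta\to0$ we have $\kappa(Z,z_j)\to\infty$ on $\{\tau_j=-1\}$ and $\kappa(Y,y_j)\to\infty$ on $\{\tau_j=1\}$. The capacities of the interlacing pairs tend to zero. Since $E\geq c_i^2\kappa$ for each opposite pair of direction $i$, Proposition \ref{proposition:linking} applies for small $\delta$.
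\end{proof}

\section{Embeddedness results} \label{section:embeddedness}

In this section we show that the immersions of Theorem \ref{theorem:existence} are injective. We work in the slit model with the holomorphic function
\[ h=\p_su_3-\sqrt{-1}\,\p_tu_3, \]
which is the quotient of the forms $\p u_3$ and $\p u_1$. We traverse $\p S$ with $S$ on the left. When we pass a point where a function has order $k$ along a small arc in $S$, its argument changes by $-k\pi$ in the limit.

\begin{proposition} \label{proposition:graph}
In families I, II, IV, V the map $(u_1,u_3)$ is injective on $S$.
\end{proposition}
\begin{proof}
In family II we first extend $u_3$ evenly across $s=0$. In all cases $u_3$ is then harmonic on a rectangle with at most one slit, which is interior. It equals $0$ on some intervals of the bottom and $c_3$ on some intervals of the top, and it satisfies the Neumann condition elsewhere. The vertical sides lie in the transition gaps of $u_3$. By Lemma \ref{lemma:zeros} and the boundary conditions we have $\im h\leq0$ on the outer circle.

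We apply the argument principle to $h-\mu$ for $\mu\in\mathbb R$. On the outer circle, away from finitely many points, $h-\mu$ has a continuous argument with values in $[-\pi,0]$. At an exceptional point the order of $h-\mu$ is at least $-1/2$. So the true change of argument there is at most $\pi/2$, while the jump of the chosen argument is at least $-\pi$. These numbers differ by a multiple of $2\pi$, so the first is at most the second. The total change of argument along the outer circle is therefore at most $0$.

On the slit $h-\mu$ is real. It is the quotient of $\p(u_3-\mu u_1)$ and $\p u_1$. The first form vanishes at the maximum and the minimum of $u_3-\mu u_1$ on the slit, and the second has exactly two simple zeros. So the change of argument along the slit is also at most $0$. It follows that $h$ takes no real value in the interior. Thus $\p_tu_3$ has no interior zero, and it is positive because it is positive near the sides $z$.

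On the slit $\p_tu_3=0$. The Hopf lemma gives $\p_t^2u_3>0$ on the upper edge and $\p_t^2u_3<0$ on the lower edge. So $u_3$ is strictly concave in $s$ on the upper edge and strictly convex on the lower edge. The values agree at the tips, so between them $u_3$ is larger on the upper edge. Hence $u_3$ is strictly increasing along every line $s=\mathrm{const}$.
\end{proof}

For the rest of the section we consider family III. Here $u_3$ is not monotone in $t$, because it vanishes on part of the slit. The next two lemmas serve as a substitute.

\begin{lemma} \label{lemma:gradient}
At each interior point we have $\p_su_3>0$ or $\p_tu_3>0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:zeros} the angle $\vartheta=-\arg h$ of $\nabla u_3$ is a bounded harmonic function on the disk $S$. Since $h^2$ is real on $\p S$, its boundary values are piecewise constant. They jump by $\pi/2$ at each end of a side of direction $1$, by $-\pi/2$ at each end of a side of direction $3$, by $\pi$ at a zero of $\p u_3$, and by $-\pi$ at the tip. Jumps at the same point add.

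We start on $Z$ with $\vartheta=\pi/2$. The value is $\pi/2$ on the following side $x$, and $\pi$ at the beginning of $Y$. We then pass the tip and the corner between $Y$ and $z$, in some order, and reach the second side $x$ with the value $-\pi/2$. We next pass the end of this side and one zero of $\p u_3$, in some order, and enter the first side $z$ of the bottom with the value $\pi/2$. Between consecutive sides $z$ of the bottom the value is $0$ and then $\pi$, and it returns to $\pi/2$. Finally it is $\pi/2$ on $X$ and $\pi$ on the side $y$ of the top. All boundary values lie in $[-\pi/2,\pi]$, so $-\pi/2<\vartheta<\pi$ in the interior.
\end{proof}

For distinct points $q,q'\in S$ we write $q\prec q'$ if $s(q)=s(q')$ and $q$ lies below $q'$. The lower edge of the slit counts as lying below the upper edge. Among pairs with equal $s$, the relation $\prec$ is open and the relation $\preceq$ is closed.

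\begin{lemma} \label{lemma:boundary-pairs}
Suppose that $q\prec q'$, and that $q'$ lies on a side $y$ or $q$ lies on $Y$. Then $u_3(q)<u_3(q')$.
\end{lemma}
\begin{proof}
Let $s_0=s(q)$. The transition gaps of $u_3$ are formed by the sides $Xy$ and $xY$. Along both of them $u_3$ increases toward $Z$, with nonzero derivative in half-plane coordinates.

Suppose first that $q'$ lies on a side $y$, necessarily the one on the top. The conclusion is clear if $q'$ is an end of this side, so assume that it is not. Let $q_*$ be a maximum point of $u_3$ on $\{s\geq s_0\}$. It does not lie on a side of direction $3$, so $s(q_*)=s_0$ by (H2). It is not on the lower edge of the slit, since it would then lie on $Y$ and $u_3$ would increase to the right. It is not the tip either. Indeed, in the complex coordinate $\omega$ of the slit model centered at the tip we would have $u_3=u_3(q_*)+c\im\sqrt\omega+O(|\omega|)$ with $c>0$, and $u_3$ would increase upward. In all remaining cases $u_3$ extends harmonically to a disk about $q_*$, by even reflection if necessary, and the Hopf lemma gives $\p_su_3(q_*)<0$. By Lemma \ref{lemma:gradient} we have $\p_tu_3>0$ at nearby interior points, so $q_*$ lies on the top. Thus $q'$ is the only maximum point.

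Now suppose that $q\in Y$. The point $q^+$ of the upper edge with $s(q^+)=s_0$ also lies on $Y$, and $u_3(q^+)>u_3(q)$ unless $q^+=q$. So we may assume that $q=q^+$. The conclusion is clear if $q$ is an end of $Y$. Otherwise let $q_*$ be a minimum point of $u_3$ on the rectangle $[0,s_0]\times[T_1,T]$ above the slit. This rectangle meets no side $z$, so $s(q_*)=s_0$ by (H2), and $q_*\notin Z$. If $q_*\neq q$, the Hopf lemma gives $\p_su_3(q_*)<0$. By Lemma \ref{lemma:gradient} the function $u_3$ is then smaller just below $q_*$, which is impossible. Thus $q$ is the only minimum point.
\end{proof}

\begin{proposition} \label{proposition:sliding}
In family III, if $u$ is conformal then it is injective.
\end{proposition}
\begin{proof}
Let $D$ be the minimum of $u_2(q')-u_2(q)$ over the compact set of pairs with $q\preceq q'$ and $u_3(q)=u_3(q')$. This set contains the diagonal, so $D\leq0$. Let $\mathcal C$ be the set of minimizing pairs with $q\neq q'$. Since $u$ is an immersion, $\mathcal C$ does not accumulate on the diagonal and is compact. If $u$ is not injective then $\mathcal C$ is nonempty, whether $D<0$ or $D=0$.

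Let $(q,q')\in\mathcal C$. By Lemma \ref{lemma:boundary-pairs} and (H1),
\[ 0<u_2(q')\leq u_2(q)<c_2. \]
Hence $u(q)$ and $u(q')$ lie on the same faces of $Q$, if any, and these have direction $1$ or $3$. Reflecting in these faces, we extend the images of small neighborhoods of $q$ and $q'$ to open minimal disks $U$ and $U'$. The disks $U+De_2$ and $U'$ meet at $u(q')$. For small $\delta>0$ the disks $U+(D-\delta)e_2$ and $U'$ are disjoint. Otherwise we could reflect an intersection point into $Q$ and obtain a pair contradicting the definition of $D$.

If two minimal disks meet at an interior point and do not coincide near it, then by the maximum principle each has points on both sides of the other, and they still meet after a small translation. Therefore $U+De_2$ and $U'$ coincide near $u(q')$. It follows that every point of $S$ near $q$ is the first entry of a pair in $\mathcal C$. The set of first entries is thus open, closed and nonempty, so it is all of $S$. But it contains no point of $Y$, a contradiction.
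\end{proof}

\section{Nonexistence and the classification of topological types} \label{section:classification}

We now turn to the obstructions.

\begin{lemma} \label{lemma:six}
A free boundary minimal surface in $P$ meets every face, and so $b\geq6$. If it is symmetric then $b$ is even.
\end{lemma}
\begin{proof}
Integrating $\Delta x_i=0$ shows that $\p\Sigma$ has the same length in the two faces $x_i=\pm a_i$. If this length were zero, then $x_i$ would satisfy the Neumann condition and be constant. The surface would then be a planar section of $P$, which meets the edges. In the symmetric case opposite faces contain equally many boundary components.
\end{proof}

\begin{proposition} \label{proposition:gap}
No prism contains a symmetric embedded free boundary minimal surface of type $(1,6)$ or $(2,6)$.
\end{proposition}
\begin{proof}
Suppose that $\Sigma$ is such a surface. Let $Q$ be the positive octant of $P$, and let $S=\Sigma\cap Q$. At a point of $\Sigma$ in a coordinate plane the tangent plane is invariant under the reflection. It is not the coordinate plane itself, since $\Sigma$ would then be planar. So $\Sigma$ meets the coordinate planes orthogonally, and $S$ is a connected surface with some number $n$ of right angled corners. We label its sides by the faces of $Q$ that contain them.

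Each face of $P$ contains one boundary circle, and this circle is invariant under two reflections. Hence $S$ has exactly one side $X$, whose neighbors are $y$ and $z$, and similarly for $Y$ and $Z$. In particular $n\geq6$. By (\ref{equation:euler}) we have $n=4\chi(S)+2+g$. Since $g\leq2$, the surface $S$ is a disk and $n=6+g$. The three capital letters cut the word into three nonempty words of total length $3+g$.

Suppose that the lengths are $1,2,2$. Up to permuting the coordinates the word is then $XzYxyZxy$. Let $q$ and $q'$ be the first and second of the two corners $xy$, which lie on the $x_3$-axis. In the face $x$ we have disjoint arcs from $q$ to $Y$ and from $q'$ to $Z$, so $q'$ lies above $q$. In the face $y$ we have disjoint arcs from $q$ to $Z$ and from $q'$ to $X$, so $q$ lies above $q'$. This is a contradiction.

Thus two of the lengths are $1$, and we may assume that the word begins with $XzYxZ$. The rest begins and ends with $y$, so it cannot have length $2$. This excludes $g=1$. For $g=2$ the rest is $yzy$ or $yxy$. Interchanging $x_1$ and $x_3$ if necessary, we may assume that the cyclic word is $yXzYxZyz$.

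We map $S$ conformally to the upper half-plane so that the sides appear in this order along the real axis, the last one being $[0,\infty]$. The other corners are $-r_1<\cdots<-r_6<0$. The inclusion of $S$ in $Q$ is the map $u$ of this pattern. By Lemma \ref{lemma:zeros},
\begin{align*}
(\p u_2)^2&=\frac{A\,(\zeta-\xi)^2\,d\zeta^2}{\zeta(\zeta+r_1)(\zeta+r_3)(\zeta+r_4)(\zeta+r_6)},\\
(\p u_3)^2&=\frac{B\,(\zeta+\eta)^2\,d\zeta^2}{\zeta(\zeta+r_2)(\zeta+r_3)(\zeta+r_5)(\zeta+r_6)},
\end{align*}
where $A,B\neq0$, $\xi>0$, and $\eta>r_2$. The differential $(\p u_1)^2$ is regular at $\infty$ and at $0$, so by conformality the poles of the other two cancel at these points. At $\infty$ this gives $A=-B$. At $0$ it then gives
\begin{equation} \label{equation:xi}
\xi^2=\eta^2\,\frac{r_1r_4}{r_2r_5}>r_1r_2.
\end{equation}

On the other hand $u_2$ vanishes at both $0$ and $\infty$. Integrating $du_2$ along the positive axis shows that $\xi$ is the mean of $t\in(0,\infty)$ with respect to the weight
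\[ w(t)=\big[t(t+r_1)(t+r_3)(t+r_4)(t+r_6)\big]^{-1/2}. \]
We compare this with $w_0(t)=t^{-1/2}(t+r_1)^{-1}(t+r_2)^{-1}$. The substitution $t\mapsto r_1r_2/t$ shows that the mean of $t$ with respect to $w_0$ is $\sqrt{r_1r_2}$. The quotient
\[ \frac{w}{w_0}=\left(\frac{t+r_1}{t+r_3}\cdot\frac{t+r_2}{t+r_4}\cdot\frac{t+r_2}{t+r_6}\right)^{1/2} \]
is strictly decreasing. Hence $\xi<\sqrt{r_1r_2}$, which contradicts (\ref{equation:xi}).
\end{proof}

We can now prove the two main theorems.

\begin{theorem} \label{theorem:symmetric}
Let $P$ be any rectangular prism. There is a symmetric embedded free boundary minimal surface of genus $g$ with $b$ boundary components in $P$ if and only if $b$ is even, $b\geq6$, and $(g,b)\neq(1,6),(2,6)$. In each such case there is one with area less than that of $\p P$.
\end{theorem}
\begin{proof}
The conditions are necessary by Lemma \ref{lemma:six} and Proposition \ref{proposition:gap}. The types which satisfy them are exactly those of families I, II and III. For each such pattern Theorem \ref{theorem:existence} gives a conformal minimal immersion $u:S\to Q$. It is injective by Propositions \ref{proposition:graph} and \ref{proposition:sliding}.

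By reflection in the mirrors $u$ extends to a smooth minimal immersion of the surface $\Sigma$ of section \ref{section:model}. By (H1) the reflected copies of $u(S)$ meet only along the glued sides, so this immersion is an embedding, and $\p\Sigma=\Sigma\cap\p P$. Every corner of $S$ lies on a mirror side, so (H1) also shows that $\Sigma$ avoids the edges of $P$. The Neumann conditions say that it meets the faces orthogonally. Finally we may number the axes so that $a_1\leq a_3$. The area is then at most
\[ 8a_1\Big(a_2+\sqrt{a_2^2+a_3^2}\Big)<8(a_1a_2+a_2a_3+a_1a_3)=\operatorname{Area}(\p P). \qedhere \]
\end{proof}

\begin{theorem} \label{theorem:general}
Let $P$ be any rectangular prism. For all $g\geq0$ and $b\geq8$ there is an embedded free boundary minimal surface of genus $g$ with $b$ boundary components in $P$, with area less than that of $\p P$. There is an embedded free boundary minimal surface of genus $0$ with $b$ boundary components in $P$ if and only if $b\geq6$.
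\end{theorem}
\begin{proof}
For even $b$ existence follows from Theorem \ref{theorem:symmetric}. For odd $b\geq9$ we repeat its proof with family IV, where $Nc_1=8a_1$ gives the same area bound. For the type $(0,7)$ we use family V. Lemma \ref{lemma:six} shows that $b\geq6$ is necessary.
\end{proof}

\end{document}
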